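# Non-rational rogue waves, neutral modulations, and the classification of rogue waves in an integrable fifth-order nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all rogue waves (RWs) of the integrable three-parameter fifth-order nonlinear Schrödinger (FONLS) equation on a continuous wave (CW) whose modulational-instability gain has nonzero slope at zero frequency. By an RW we mean any smooth solution that approaches the CW, with four temporal derivatives, at the Peregrine rate $1/\sqrt{x^2+t^2}$. No ansatz is assumed. The RWs form explicit families labeled by two integers $N,n\ge0$. Those with $n=0$ are the rational RWs. Those with $n\ge1$ are not rational, and they exist exactly when the gain vanishes inside the instability band. We obtain the sharp height of every family and a closed formula for the lowest non-rational wave, whose height can be any number between 1 and 5 times the background.

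**The standard model of a rogue wave is the Peregrine solution, a rational function generated by the instability of very long modulations. Fourth- and fifth-order dispersion can make one modulation of finite wavelength neutral while its neighbors remain unstable. We show that this neutral modulation is a second source of rogue waves. They carry an oscillation of finite period, yet decay in every direction of the space-time plane, and they combine with rational rogue waves of any order. We also prove that, at the Peregrine rate of decay, there is no third source.**

## I. Introduction

The self-focusing nonlinear Schrödinger (NLS) equation has the Peregrine RW [1] and rational RWs of every order $N$ [2–4]. Their maximal height is $2N+1$ times the background [5], and their patterns and large-order limits have been analyzed in detail [6,7]. Their existence is associated with modulational instability (MI) at frequencies close to zero [8].

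An integrable extension of the NLS equation is the FONLS equation [9],

$$i\psi_x+\tfrac12\psi_{tt}+|\psi|^2\psi-i\alpha H+\gamma P-i\delta Q=0, \tag{1}$$

with real $\alpha,\gamma,\delta$ and

$$\begin{aligned}
H&=\psi_{ttt}+6|\psi|^2\psi_t,\\
P&=\psi_{tttt}+8|\psi|^2\psi_{tt}+6|\psi|^4\psi+4|\psi_t|^2\psi+6\psi^*\psi_t^2+2\psi^2\psi^*_{tt},\\
Q&=\psi_{ttttt}+10|\psi|^2\psi_{ttt}+10(\psi|\psi_t|^2)_t+20\psi^*\psi_t\psi_{tt}+30|\psi|^4\psi_t .
\end{aligned}$$

It contains the Hirota equation ($\gamma=\delta=0$) and the Lakshmanan–Porsezian–Daniel (LPD) equation ($\alpha=\delta=0$). Yang, Yan, and Malomed [10] found its first- and second-order rational solutions and studied their degeneration at $\gamma=-1/12$. Rational RWs were later extended to the whole NLS hierarchy and to higher orders [11,12].

Two other lines of work are close to ours. Higher-order terms can convert a breather into a soliton or a periodic wave [13,14]. Breathers with repeated eigenvalues are also known, for the NLS equation [15,16] and for its extensions [17,18]. Our lowest solution is such a double-pole breather, taken at the frequency of conversion. We have not found its double localization pointed out in the literature, nor a classification of the RWs of Eq. (1).

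In this work we construct non-rational RWs of all orders and prove that, together with the rational ones, they exhaust the RWs of Eq. (1). Section II sets up the Darboux transform, and Sec. III identifies the neutral frequency. Section IV constructs the RWs (Theorem 1), and Sec. V proves completeness (Theorem 2). Section VI concludes. The analytic estimates are in the Appendices.

## II. The Lax pair, CW background, and Darboux transform

The scaling $\psi\to\psi/a$, $t\to at$, $x\to a^2x$ replaces $(\alpha,\gamma,\delta)$ by $(a\alpha,a^2\gamma,a^3\delta)$. We may therefore give the CW unit amplitude. Write $\psi=q(x,t)e^{i(bx+ct)}$, where $c$ is real and

$$b=1-\tfrac12c^2+\alpha c(6-c^2)+\gamma(6-12c^2+c^4)+\delta c(30-20c^2+c^4).$$

The CW is $q=1$. Put $r=\sqrt{x^2+t^2}$.

**Definition.** A smooth solution on $\mathbb R^2$ is an *RW* if, for some constant $q_\infty$ of modulus one,

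$$\partial_t^j(q-q_\infty)=O(1/r)\quad\text{as } r\to\infty,\qquad 0\le j\le4. \tag{2}$$

The CW itself counts as the trivial RW.

Equation (1) is the member of the AKNS hierarchy with dispersion polynomial $\Omega(\lambda)=\lambda^2-4\alpha\lambda^3-8\gamma\lambda^4+16\delta\lambda^5$ [9,10]. We remove the carrier by a diagonal gauge and set $z=\lambda+c/2$. The Lax pair becomes

$$y_t=Uy,\quad y_x=Vy,\qquad U=i\begin{pmatrix}z&q^*\\ q&-z\end{pmatrix},\quad V=i\big[(\Omega(z-\tfrac c2)+\tfrac b2)\mathcal R\big]_+ . \tag{3}$$

Here $\mathcal R=\sigma_3+O(1/z)$ is the formal series with $\mathcal R_t=[U,\mathcal R]$ and $\mathcal R^2=I$, the $\sigma_j$ are Pauli matrices, and $[\cdot]_+$ is the polynomial part. Thus $V$ is traceless, has degree at most five in $z$, and satisfies $V(z^*)^\dagger=-V(z)$. Its coefficients are polynomials in $q$, $q^*$, and their first four $t$-derivatives.

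For $q=1$ we have $U=iM_0$ and $V=ip(z)M_0$, where

$$M_0=z\sigma_3+\sigma_1,\qquad M_0^2=\rho^2I,\qquad\rho^2=z^2+1,$$

$$p(z)=v-4\Lambda\rho^2+16\delta\rho^4+z(B-8\Gamma\rho^2), \tag{4}$$

and

$$\begin{aligned}
B&=1+6\alpha c+12\gamma(1-c^2)+20\delta c(3-c^2),\\
\Gamma&=\gamma+5\delta c,\qquad \Lambda=\alpha-4\gamma c+10\delta(1-c^2),\\
v&=-c+3\alpha(2-c^2)+4\gamma c(c^2-6)+5\delta(c^4-12c^2+6).
\end{aligned}$$

For $c=0$ these give the constants $B=12\gamma+1$ and $v=6(\alpha+5\delta)$ of Ref. [10]. **We assume $B\ne0$ throughout.**

We use the standard Darboux transform [3,19]. Let $\Pi$ be the orthogonal projector onto a nonzero solution of (3) at $z=z_0$, with $\operatorname{Im}z_0>0$. The factor $T_0$ below maps solutions of (3) for $q$ to solutions of (3) for a new solution $\tilde q$:

$$T_0=(z-z_0^*)I-(z_0-z_0^*)\Pi,\qquad \tilde q=q-4i(\operatorname{Im}z_0)\Pi_{21}. \tag{5}$$

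Its adjugate is the factor with projector $I-\Pi$, and it undoes the transform. Each factor has the symmetry

$$T(z^*)^\dagger=\operatorname{adj}T(z), \tag{6}$$

which is inherited by products, inverses, and real linear combinations.

## III. The MI and its neutral frequency

On the CW, the solutions of (3) are built from $e^{\pm i\theta}$, where $\theta=\rho(t+px)$. Their squares describe modulations of frequency $\omega=2\rho$. For $|\omega|<2$ the gain is

$$|\operatorname{Im}(2\rho p)|=\tfrac12|\omega|\sqrt{4-\omega^2}\,|B-2\Gamma\omega^2|,$$

in agreement with Ref. [10]. It has a zero in $0<\omega<2$ exactly when

$$\Gamma\ne0,\qquad 0<B/\Gamma<8. \tag{7}$$

For $c=0$ this is the interval $-1/4<\gamma<-1/12$. Under condition (7) we define

$$\omega_0=\sqrt{B/(2\Gamma)},\qquad\nu=\sqrt{1-\omega_0^2/4},$$

$$v_p=v-\Lambda\omega_0^2+\delta\omega_0^4,\qquad v_g=v-3\Lambda\omega_0^2+5\delta\omega_0^4.$$

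If (7) fails, all references to $\nu$ below are to be omitted.

Let $\mu(z)=|\nabla_{x,t}\operatorname{Im}\theta|$. In the upper half-plane, $\rho$ is real only on the segment $(0,i]$. By (4), the only zeros of $\mu$ there are the band edge $i$ and the neutral point $i\nu$. Near these points, respectively,

$$\theta=\rho\,[t+(v+iB)x]+O(|\rho|^3r), \tag{8}$$

$$\theta=\frac{\omega_0}{2}(t+v_px)+\frac{2i\nu}{\omega_0}\,[t+(v_g-2i\nu B)x]\,(z-i\nu)+O(|z-i\nu|^2r). \tag{9}$$

Since $B\ne0$, each square bracket is a complex coordinate on the $(x,t)$-plane, with modulus comparable to $r$. This is what produces localization at both points.

## IV. Rogue waves and their localization

Fix integers $N,m\ge0$, with $m=0$ unless (7) holds. Put $L=N+m$ and

$$\Delta(z)=(z-i)^N(z-i\nu)^m=\prod_{j=1}^L(z-z_j).$$

For a complex polynomial $s(z)$ of degree less than $L$, define

$$\phi=\exp\{i[t+p(z)x+s(z)]M_0\}\,\mathbf e,\qquad \mathbf e=(1,i)^T. \tag{10}$$

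This solves (3) for $q=1$ and is entire in $z$. Because $\det(\phi,M_0\phi)=\det(\mathbf e,M_0\mathbf e)=-2i(z+i)$, it is never an eigenvector of $M_0$ in the upper half-plane.

We iterate (5) as in Ref. [3]. Starting from $\phi^{(1)}=\phi$, build $T_j$ from $\phi^{(j)}(z_j)$ and set $\phi^{(j+1)}=T_j\phi^{(j)}/(z-z_j)$. The new vector has no zeros in the upper half-plane. Indeed, $T_j$ is invertible there except at $z_j$, where $\Pi_j\phi^{(j+1)}=\phi^{(j)}\ne0$. We obtain a globally smooth solution

$$q_{N,m}[s]=1+2T^{(1)}_{21},\qquad T=T_L\cdots T_1=z^LI+z^{L-1}T^{(1)}+\cdots, \tag{11}$$

and $T\phi$ is divisible by $\Delta$.

### A. The lowest non-rational RW

Take $N=0$, $m=2$, and $s=0$. Two steps of (5) give

$$q=1-4i\nu\,\frac{2|\phi|^2\phi_2\phi_1^*+W\phi_1^{*2}-W^*\phi_2^2}{|\phi|^4+|W|^2},\qquad W=2i\nu\det(\phi,\partial_z\phi),$$

with everything evaluated at $z=i\nu$. Introduce

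$$\vartheta=\omega_0(t+v_px),\qquad D=1-\nu\cos\vartheta,$$

$$X=4\nu^3Bx,\qquad Y=2\nu^2(t+v_gx)-\frac{2\nu}{\omega_0}\sin\vartheta .$$

By (9) and (10), $\phi_1$ is real, $\phi_2$ is imaginary, and

$$(1-\nu)\phi_1^2=D-\tfrac{\omega_0}2\sin\vartheta,\qquad(1-\nu)\phi_2^2=-D-\tfrac{\omega_0}2\sin\vartheta,$$

$$(1-\nu)\phi_1\phi_2=i(\cos\vartheta-\nu),\qquad(1-\nu)W=-2(X+iY).$$

Substitution yields

$$\boxed{\;\psi=\left[1+4\nu\,\frac{D(\cos\vartheta-\nu+iX)+\frac12\omega_0Y\sin\vartheta}{D^2+X^2+Y^2}\right]e^{i(bx+ct)}\;} \tag{12}$$

The denominator is at least $(1-\nu)^2$ and grows like $r^2$, while the numerator is $O(r)$. Hence (12) returns to the CW in every direction. Its oscillations travel along $t+v_px=\text{const}$, and its envelope is centered on $t=-v_gx$.

The height at the origin is $1+4\nu$. For $c=0$ we have $\nu^2=-\frac12-\frac1{8\gamma}$, so the height takes every value in $(1,5)$ as $\gamma$ crosses $(-1/4,-1/12)$. This includes the LPD equation.

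The upper endpoint connects (12) with Ref. [10]. Let $c=0$, $\gamma\uparrow-1/12$, and $\tau=t+vx$. Then

$$\frac{4}{\omega_0^2}(D,X,Y)\to\Big(\tfrac12+2\tau^2,\;-\tfrac83x,\;\tfrac43\tau^3-\tau-16(\alpha+10\delta)x\Big).$$

In this limit, (12) becomes the rational two-soliton solution of Ref. [10], with $t+vt$ in its Appendix C read as $t+vx$.

### B. RWs of arbitrary order

We need two algebraic facts.

**Lemma 1.** *Let $T$ be any product of factors (5) with eigenvalues $z_1,\dots,z_L$. Suppose $T\phi$ is divisible by $\Delta$, where $\phi$ is holomorphic and nonzero near the $z_j$. Then $\phi$ determines $T$. At a zero $z_0$ of $\Delta$ of multiplicity $k$, the matrix $TM_0T^{-1}$ has a pole of order $k$ if and only if $\phi(z_0)$ is not an eigenvector of $M_0(z_0)$.*

*Proof.* Near $z_0$, complete $\phi$ to a holomorphic frame $\Phi$ with first column $\phi$. Then $T\Phi=K\operatorname{diag}(\Delta,1)$ with $K$ holomorphic. Since $\det T$ vanishes to order $k$, $K$ is invertible.

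If $T'$ is another such product, $T'T^{-1}$ is therefore holomorphic at every $z_j$. By (6) it is entire. It tends to $I$ at infinity, so $T'=T$.

Finally, the only possibly singular entry of $K^{-1}TM_0T^{-1}K$ is $(\Phi^{-1}M_0\Phi)_{21}/\Delta$. Its numerator vanishes at $z_0$ exactly when $\phi(z_0)$ is an eigenvector. ∎

**Lemma 2.** *Let $\Xi=\sum\Xi_j\zeta^j$ satisfy $\operatorname{Re}\Xi_0=O(1)$, $|\Xi_1|\asymp r$, and $\Xi_j=O(r)$ as $r\to\infty$. Let $F=\sum F_j\zeta^j$ be vector valued, let $G=e^\Xi F$, and fix integers $0\le l_1<\dots<l_k$. Then, for $j<k$,*

$$F_j=\sum_{a=1}^kO(r^{j-l_a})\,G_{l_a}+\sum_{j'=k}^{l_k}O(r^{j-j'})\,F_{j'},$$

*with scalar coefficients.*

*Proof.* Expanding the exponential gives

$$e^{-\Xi_0}\Xi_1^{-l}G_l=\sum_{j\le l}\Big(\frac1{(l-j)!}+O(1/r)\Big)\Xi_1^{-j}F_j .$$

Consider the $k\times k$ matrix $[1/(l_a-j)!]$, $0\le j<k$, with zero entries for $j>l_a$. Since $l!/(l-j)!$ is a monic polynomial of degree $j$ in $l$, its determinant is a nonzero multiple of a Vandermonde determinant. For large $r$ we can therefore solve the equations with $l=l_1,\dots,l_k$ for $\Xi_1^{-j}F_j$, $j<k$, with bounded coefficients. ∎

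**Theorem 1.** *Let $N,n\ge0$, with $n=0$ unless (7) holds. For every $s$, the solution $q=q_{N,2n}[s]$ has the following properties.*

*(i) It is an RW: $\partial_t^j[q-(-1)^N]=O(1/r)$ for all $j\ge0$.*

*(ii) It satisfies $|q|\le1+2N+4n\nu$, with equality at the origin when $s=0$.*

*(iii) It is rational if and only if $n=0$. For $n\ge1$ and every $x$, the function $q(x,\cdot)$ has infinite variation on each half-line.*

*Proof.* (i) Put $u_\pm=(M_0\pm\rho)\mathbf e$ and $\Theta=\theta+\rho s$. Then $M_0u_\pm=\pm\rho u_\pm$ and

$$2\rho\,\phi=e^{i\Theta}u_+-e^{-i\Theta}u_- .$$

The coefficients of $T$ are bounded uniformly in $(x,t)$, because the projectors are.

Near $z=i$, use the coordinate $\zeta=\rho$, in which $z$ is even. Divisibility of $T\phi$ by $\Delta$ says that the coefficients of $\rho,\rho^3,\dots,\rho^{2N-1}$ in $e^{i\Theta}Tu_+$ vanish. By (8) and Lemma 2, the first $N$ Taylor coefficients of $Tu_+$ are $O(1/r)$.

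Near $z=i\nu$, use $\zeta=z-i\nu$. Divisibility says

$$e^{2i\Theta}Tu_+=Tu_-+O(\zeta^m). \tag{13}$$

By (9), Lemma 2 applies to $\Xi=\pm2i\Theta$. With $m=2n$ and $l_a=n,\dots,2n-1$, it shows that the first $n$ coefficients of both $Tu_\pm$ are $O(1/r)$. The same then holds for $T$.

All these Taylor coefficients vanish for

$$T_\infty=(z^2+\nu^2)^n\sigma_3^NM_0^N,$$

which is monic of degree $L$ and satisfies (6).

They also determine any matrix polynomial $Z$ of degree less than $L$ satisfying (6). To see this, suppose that they vanish for $Z$. Then $ZT_\infty^{-1}$ is holomorphic at $i\nu$. Near $i$, the vector $ZM_0^{-N}u_+=\rho^{-N}Zu_+$ is holomorphic in $\rho$. Its even and odd parts show that $ZM_0^{-N}$ is holomorphic on the basis $M_0\mathbf e,\mathbf e$. By (6), $ZT_\infty^{-1}$ is entire. It vanishes at infinity, so $Z=0$.

An injective real-linear map on a finite-dimensional space is bounded below. Hence $T-T_\infty=O(1/r)$, and (11) gives $q=(-1)^N+O(1/r)$.

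By (11), the relation $T_t=UT-iTM_0$ is an autonomous polynomial ODE for the real and imaginary parts of the coefficients of $T$. It has $T_\infty$ as an equilibrium. Every $t$-derivative of $T$ is therefore $O(\|T-T_\infty\|)=O(1/r)$.

(ii) This is the additive height rule of Refs. [5,20]. Since $|\Pi_{21}|\le1/2$, each step changes $q$ by at most $2\operatorname{Im}z_j$. For $s=0$, every $\phi^{(j)}$ equals $\mathbf e$ at the origin. Then $\Pi_{21}=i/2$, and each step adds exactly $2\operatorname{Im}z_j$.

(iii) The Taylor coefficients of (10) at $z=i$ are polynomials in $x$ and $t$, so $n=0$ gives rational solutions.

Let $n\ge1$. By Lemma 1, $TM_0T^{-1}$ has a pole of order $2n$ at $i\nu$. Its leading coefficient $J\ne0$ satisfies $J_t=[U(i\nu),J]$. Also $J\to0$ as $|t|\to\infty$, because $T_\infty M_0T_\infty^{-1}$ has no pole.

The eigenvalues of $U(i\nu)$ are $\pm i\sqrt{|q|^2-\nu^2}$. They are purely imaginary for large $|t|$ and have distinct limits. If $q(x,\cdot)$ had finite variation on a half-line, Levinson's theorem [21] would make the fundamental matrix bounded there. Its determinant is constant, so its inverse would also be bounded. Then $J$ could not tend to zero. A bounded rational function has finite variation, so $q$ is not rational. ∎

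The mechanism in (iii), a decaying solution inside the continuous spectrum supported by an oscillating $1/t$ tail, is that of von Neumann and Wigner [22].

## V. Completeness of the rogue-wave families

**Theorem 2.** *Let $B\ne0$. Every RW is, up to a constant phase, one of the solutions $q_{N,2n}[s]$ of Theorem 1. In particular, non-rational RWs exist if and only if (7) holds.*

The analytic part of the proof is the following statement, proved in Appendices A–C.

**Proposition.** *For every RW with $q_\infty=1$ there is a traceless matrix $M(x,t,z)$, rational in $z$, with finite poles only at $\pm i$ and $\pm i\nu$, such that*

$$M_t=[U,M],\quad M_x=[V,M],\quad M^2=\rho^2I,\quad M(z^*)^\dagger=M(z). \tag{14}$$

*Moreover, $M=z\sigma_3+O(1)$ as $z\to\infty$, and $M\to M_0$ away from those points as $r\to\infty$.*

*Proof of Theorem 2.* We may assume $q_\infty=1$.

*Step 1: removing the poles.* We remove one order at a time, as in the factorization of rational loops [19]. By (14), the pole orders do not depend on $(x,t)$. Call them $N$ at $i$ and $m$ at $i\nu$.

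At a pole $z_0$ of order $k\ge1$, the leading coefficient is nilpotent, since $M^2$ is regular. By (14), its kernel is spanned by a solution of (3) at $z_0$. Use an orthonormal basis whose first vector spans this kernel. Then $M_{12}$ has a pole of order $k$, and $M_{11}$ has order at most $k-1$. Consequently

$$M_{21}=(\rho^2-M_{11}^2)/M_{12}=O\big((z-z_0)^{2-k}\big).$$

In this basis, the factor (5) built on the kernel is $\operatorname{diag}(z-z_0,z-z_0^*)$. Conjugating $M$ by it lowers the pole order at $z_0$ by exactly one. It preserves (14) for the transformed solution, so the order at $z_0^*$ drops as well. The other pole orders and the leading term at infinity are unchanged.

After $N+m$ steps, the matrix is $z\sigma_3+M^{(0)}$. By (14), $M^{(0)}$ is off-diagonal with square $I$, and it equals the off-diagonal part of $-iU$. Hence $M^{(0)}_t=0$. The final solution thus has modulus one and is independent of $t$. By (1) it is constant.

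*Step 2: identifying the parameters.* Multiply $q$ by a constant phase so that this constant is 1. The limit of $M$ as $r\to\infty$ is then a constant diagonal conjugate $M_\infty$ of $M_0$. Reversing the steps, we obtain $q$ from the CW by a product $T$ of factors (5), with $M=TM_0T^{-1}$.

Let $z_0$ be a pole of order $k$. Then $T(z_0)\ne0$, since otherwise dividing $T$ by $z-z_0$ would show that the order is at most $k-2$. At $x=t=0$, choose a column $\phi$ of $\operatorname{adj}T$ with $\phi(z_0)\ne0$. Then $T\phi$ is divisible by $\Delta$, and by Lemma 1 $\phi(z_0)$ is not an eigenvector of $M_0$.

Near $z_0$ we can therefore write $\phi=(a_0+a_1M_0)\mathbf e$, with $a_0,a_1$ holomorphic and $a_0^2-\rho^2a_1^2\ne0$. This is a nonzero scalar multiple of $e^{isM_0}\mathbf e$, where

$$s=\frac1{2i\rho}\log\frac{a_0+\rho a_1}{a_0-\rho a_1}.$$

At $z_0=i$ we take the logarithm that vanishes at $\rho=0$. Then $s$ is even in $\rho$ and holomorphic in $z$.

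Hermite interpolation replaces these germs by a single polynomial $s$ of degree less than $N+m$. For the vector (10), $T\phi$ is then divisible by $\Delta$ at the origin. It is so everywhere, because it solves (3). Lemma 1 gives $q=q_{N,m}[s]$.

*Step 3: $m$ is even.* Suppose $m=2n+1$. Along some sequence with $r\to\infty$, the bounded polynomials $T$ converge to a limit $T_*$, and $T_*M_0=M_\infty T_*$. Near $i\nu$ this means $T_*u_\pm=g_\pm u'_\pm$, where $g_\pm$ are holomorphic scalars and $u'_\pm$ are independent eigenvectors of $M_\infty$.

Apply Lemma 2 to (13), in both directions, with $l_a=n,\dots,2n$. In the limit, $g_\pm=O(\zeta^n)$, and the $\zeta^n$ coefficient of each of $T_*u_\pm$ is a scalar multiple of that of the other. Since $u'_\pm$ are independent, both coefficients vanish. Thus $\det T_*=O(\zeta^{2n+2})$. But $\det T_*=\det T$ has a zero of order $2n+1$, a contradiction. ∎

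**Corollary.** *Equation (1) has a non-rational RW on some CW with $B\ne0$ if and only if $(\gamma,\delta)\ne(0,0)$.*

*Proof.* If $\gamma=\delta=0$, then $\Gamma=0$ and (7) fails. For a CW of amplitude $a$, undoing the scaling turns (7) into

$$4a^2<\frac{20\delta c^3+12\gamma c^2-6\alpha c-1}{\gamma+5\delta c}<12a^2 .$$

If $(\gamma,\delta)\ne(0,0)$, the quotient is positive for large $|c|$, so this holds for an interval of amplitudes. ∎

## VI. Conclusions and discussions

We have listed all RWs of the FONLS equation for $B\ne0$. The rational RWs of Ref. [10] belong to the families $(N,n)=(1,0)$ and $(2,0)$. Any nonzero fourth- or fifth-order coefficient adds non-rational families on suitable backgrounds. The band edge may be used any number of times in the Darboux transform, while the neutral point must be used an even number of times.

The classification does not cover $B=0$, or solutions that approach the CW more slowly than in (2). The stability of the wave (12) is also left open.

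## Appendix A: Construction of $M$

**Lemma 3.** *Let $\theta$ be a complex-valued linear form in $(x,t)$ with $\mu=|\nabla\operatorname{Im}\theta|>0$. Let $dy=(i\sigma_3\,d\theta+E)y$ be a compatible system on the plane, with $E$ traceless. Suppose the entries of $E$, evaluated on unit vectors, have modulus at most $\varepsilon\mu$ for $r\ge r_0$, where $\varepsilon\le1/10$. Then there are solutions*

$$y_+\parallel(1,h_+)^T,\qquad y_-\parallel(h_-,1)^T,\qquad |h_\pm|\le\varepsilon\ \text{ for } r\ge2r_0 .$$

*Up to constant factors, they are the only solutions for which the respective ratios have modulus at most 1 for all large $r$.*

*Proof.* Call a direction admissible if it is within $45^\circ$ of $\nabla\operatorname{Im}\theta$. Along it, $h=y_2/y_1$ obeys

$$h'=-2i\theta'h+E_{21}-2E_{11}h-E_{12}h^2,\qquad\operatorname{Re}(-2i\theta')\ge\sqrt2\,\mu .$$

In $r\ge r_0$, the backward flow preserves the discs $|h|\le\varepsilon$ and $|h|\le1$. In the latter it contracts distances at a rate of at least $\mu$. So each admissible ray in $r\ge r_0$ carries exactly one solution with $|h|\le1$, and that solution has $|h|\le\varepsilon$. Such a ray starts at every point with $r\ge2r_0$, because the disc $r<r_0$ subtends at most $60^\circ$ there.

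Any two such rays select the same line of solutions. Indeed, take points $P_1,P_2$ on them in the half-plane $\operatorname{Im}\theta>\mu r_0$. Admissible segments lead from both to a common point $P$. The solution with $h(P)=0$ has $|h|\le\varepsilon$ at $P_1$ and $P_2$. As $P_1,P_2\to\infty$, its line converges to the line selected by each ray.

This constructs $y_+$. The case of $y_-$ is symmetric. ∎

Now let $q$ be an RW with $q_\infty=1$, and let $\operatorname{Im}z>0$, $z\ne i,i\nu$. In a frame of eigenvectors of $M_0$, system (3) has the form of Lemma 3. Away from $z=i$ the frame can be taken uniformly well conditioned, and (2) gives

$$|E|\le C(1+|z|)^5/(1+r).$$

Here and below, $C$ denotes positive constants that may change.

The solutions $y_\pm$ are independent. Their lines are holomorphic in $z$, being locally uniform limits of holomorphic ones. Define $M$ by $My_\pm=\pm\rho y_\pm$. This does not depend on the branch of $\rho$. Hence $M$ is single-valued, holomorphic, and traceless, and it satisfies the first three relations in (14). Taking $r_0=r/2$ gives $h_\pm=O(1/r)$, so $M\to M_0$.

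It remains to study the singularities in $z$. We estimate $M$ at the origin; the same arguments apply at any base point.

## Appendix B: The neutral point, the real axis, and infinity

Write $z=\xi+i\eta$.

**1. The neutral point.** For $z$ in the upper half-plane near $i\nu$ or $0$, apply Lemma 3 with $r_0=C/\mu$. Then $M$ is bounded at $r=2r_0$. Integrating along a radius in the eigenframe gives

$$\|M(0,0,z)\|\le C\exp\Big(C\mu r_0+C\int_0^{2r_0}\frac{dr}{1+r}\Big)\le C\mu^{-C}. \tag{B1}$$

By (9), $\mu\asymp|z-i\nu|$ near $i\nu$. So $M$ has at most a pole there.

**2. The real axis.** Let $\xi$ range over a compact interval not containing $0$, and let $\eta>0$ be small. Then $\mu\ge|\operatorname{Im}\rho|\ge\eta/C$.

The Hermitian parts of $U$ and $V$ are $O(\eta)$. The propagator of (3) over a length $\ell$ therefore has singular values between $e^{-C\eta\ell}$ and $e^{C\eta\ell}$. Together with Lemma 3 for $r_0=C/\eta$, this bounds $M$ uniformly in $x,t,z$. By Fatou's theorem, $M(0,0,\xi+i0)$ exists for almost every $\xi$. We show that it is Hermitian.

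Fix $d\in(0,1]$, and put $\eta_k=2^{-k}$ and $x_k=d/\eta_k$. By (2),

$$\sum_k\|q(x_k,\cdot)-1\|_{L^2}^2<\infty.$$

Since $\rho'(\xi)\ne0$, Plancherel's theorem shows that, for almost every $\xi$ and all rational $\tau_1,\tau_2$,

$$\int_{\tau_1/\eta_k}^{\tau_2/\eta_k}[q(x_k,t)-1]\,e^{\pm2i\rho(\xi)t}\,dt\to0 .$$

Fix such a $\xi$ and use the variable $\tau=\eta_kt$. The functions $\eta_k^{-1}(q-1)e^{\pm2i\rho(\xi)t}$ are bounded by $C/(d+|\tau|)$, so they converge weakly to zero.

At $x=x_k$ and $z=\xi+i\eta_k$, write $M/\rho$ in the eigenframe with diagonal entries $\pm a$ and off-diagonal entries $f$ (upper) and $\tilde f$ (lower). With $E$ now denoting its $t$-component,

$$f_t=2(i\rho+E_{11})f-2E_{12}a,\qquad a_t=E_{12}\tilde f-E_{21}f .$$

The entries of $E$ are linear in $q-1$ and $q^*-1$. Thus $a$ and $F=e^{-2i\rho(\xi)t}f$ are bounded and Lipschitz in $\tau$, uniformly in $k$.

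Along a subsequence, $a$ and $F$ converge locally uniformly, and $2E_{11}/\eta_k$ converges weakly to a function $e_0=O(1/(d+|\tau|))$. The forcing term in the equation for $F$ tends weakly to zero. The limit therefore solves

$$F'=[-2\rho'(\xi)+e_0(\tau)]F .$$

Since $\rho'(\xi)$ is real and nonzero, the only solution bounded on $\mathbb R$ is zero. The same argument applies to $\tilde f$. As $a^2+f\tilde f=1$, a subsequence of $M(x_k,0,\xi+i\eta_k)$ tends to one of the Hermitian matrices $\pm M_0(\xi)$.

The propagator from $(x_k,0)$ to the origin is within $O(d)$ of a unitary matrix. So $M(0,0,\xi+i0)$ is within $O(d)$ of a Hermitian matrix. Letting $d\to0$ along a sequence shows that it is Hermitian almost everywhere. By boundedness and Morera's theorem, $M(z)=M(z^*)^\dagger$ continues $M$ holomorphically across $\mathbb R\setminus\{0\}$.

**3. The point $z=0$.** Near $0$ we have $|\operatorname{Im}\rho|\asymp|\xi|\eta$. On the imaginary axis,

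$$|\operatorname{Im}(\rho p)|=|\rho|\,\eta\,|B-8\Gamma+8\Gamma\eta^2|\ge\eta^3/C .$$

Use the first estimate when $|\xi|\ge\eta^4$, and the second, with an $O(\eta^4)$ error, otherwise. This gives $\mu\ge\eta^5/C$.

By (B1) and reflection, $\|M\|\le C|\operatorname{Im}z|^{-C}$. The submean inequality for $\log\|M\|$ on discs of radius $|z|/2$ improves this to $C|z|^{-C}$. So $0$ is at most a pole. On the real axis, $M$ is Hermitian with norm $|\rho|$. The singularity is therefore removable.

**4. Infinity.** Let $\eta\ge\eta_*=2\sup|q|$. Now let $a,f,\tilde f$ denote the entries of $M(0,t,z)/\rho$ in the original frame. They are bounded in $t$, and $f_t=2izf-2iq^*a$. Hence $\sup|f|\le\frac12\sup|a|$, and likewise for $\tilde f$. From $a^2=1-f\tilde f$ we get $\sup|a|^2\le4/3$. Thus $M=O(|z|)$ for $|\operatorname{Im}z|\ge\eta_*$.

For $0<\eta\le\eta_*$ and large $|\xi|$, we have $\mu\ge\eta/C$, so we can take $r_0=C|z|^5/\eta$. The Hermitian parts of $U$ and $V$ are $O(\eta|z|^4)$, which gives $\|M\|\le\exp(C|z|^9)$. The Phragmén–Lindelöf principle in the two half-strips then gives $M=O(|z|)$ in a full neighborhood of infinity.

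Appendix C shows that $M$ has at most a pole at $i$. Granting this, $M$ is rational, with pole orders independent of $(x,t)$. By (14), its coefficient of $z$ at infinity is $\pm\sigma_3$. The convergence $M\to M_0$ takes place in a fixed finite-dimensional space of rational functions, so the sign is $+$. This proves the Proposition.

## Appendix C: The band edge

The eigenframe degenerates at $z=i$, and (B1) does not apply. We instead use a conservation law to improve the decay of one entry of the Lax pair.

In the frame $(M_0\mathbf e,\mathbf e)$, system (3) is $dy=\mathcal Ay$ with

$$\mathcal A=i\varpi\begin{pmatrix}0&1\\ \rho^2&0\end{pmatrix}+E,\qquad\varpi=dw+O(\rho^2)\,dx,\qquad w=t+(v+iB)x .$$

Here $E=O(1/r)$ is traceless and holomorphic in $\rho^2$. For the solution $y_+$, write $y_2/y_1=\rho+g$. Then

$$dg=E_{21}-2E_{11}(\rho+g)-E_{12}(\rho+g)^2-i\varpi(2\rho g+g^2). \tag{C1}$$

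Let $\langle\cdot\rangle$ be the mean over a fixed small circle $|\rho|=\rho_1$. On this circle $g=O(1/r)$, by Lemma 3. Normalize $y_1=1$ at one distant point, and for large $r$ put

$$\chi=-\langle\rho^2\,\partial_\rho y_1/y_1\rangle,\qquad\beta=\langle g\rangle+2\chi .$$

These functions are single-valued, and we extend them smoothly to the plane. From $d\log y_1=\mathcal A_{11}+\mathcal A_{12}(\rho+g)$ and the mean of (C1), we get

$$d\chi=\langle\rho\,(i\varpi+E_{12})\,g\rangle,\qquad E_{21}|_{\rho=0}=d\beta+O(r^{-2}). \tag{C2}$$

In particular, $d\chi=O(1/r)$ and $\chi=O(\log r)$.

Suppose that, for some $\kappa\in[\frac12,1]$ and some smooth function $\hat\beta$,

$$\hat\beta=O(r^{-\kappa}),\qquad E_{21}|_{\rho=0}-d\hat\beta=O(r^{-2\kappa}). \tag{C3}$$

Replace $y_2$ by $y_2-\hat\beta y_1$. This leaves $\mathcal A_{12}$ unchanged and gives

$$\mathcal A_{11}=O(r^{-\kappa}),\qquad\mathcal A_{21}=i\varpi\rho^2+O(r^{-2\kappa}+|\rho|^2/r). \tag{C4}$$

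In the frame $(1,\pm\rho)^T$ the perturbation is then $O(r^{-\kappa}+r^{-2\kappa}/|\rho|)$, while $\mu\asymp|\rho|$ by (8). Lemma 3 applies for $Kr^{-\kappa}\le|\rho|\le\rho_1$, with $K$ a large constant. By its uniqueness statement, it selects the same lines $y_\pm$ as before. Thus $g$ is holomorphic and $O(r^{-\kappa})$ on this annulus.

Shrink the circle in the first formula of (C2) to $|\rho|=Kr^{-\kappa}$. The $dw^*$-component of $i\varpi+E_{12}$ is $O(|\rho|^2+1/r)$. Therefore

$$\partial\chi/\partial w^*=O(r^{-1-2\kappa}). \tag{C5}$$

We use (C5) twice.

First, (C3) holds with $\hat\beta=0$ and $\kappa=\frac12$. Then $\partial\chi/\partial w^*=O(r^{-2})$, and its Cauchy transform is $O(r^{-1}\log r)$. The difference between $\chi$ and this transform is entire in $w$ and $O(\log r)$, hence constant. We subtract the constant, which does not affect (C2).

Now (C3) holds with $\hat\beta=\beta$ and $\kappa=\frac34$. Then $\partial\chi/\partial w^*=O(r^{-5/2})$, so $\chi$ and $\beta$ are $O(1/r)$. Hence (C3) holds with $\kappa=1$.

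With $\kappa=1$, Lemma 3 shows that $M$ is bounded at $r=K/|\rho|$. For $r\le K/|\rho|$, (C4) gives

$$\mathcal A_{11}=O\big((1+r)^{-1}\big),\qquad\mathcal A_{12}=O(1),\qquad\mathcal A_{21}=O\big((1+r)^{-2}\big).$$

Along a radius, the vector $(y_1,(1+r)y_2)$ therefore solves a system with coefficients $O(1/(1+r))$. Its propagator and the inverse are $O(|\rho|^{-C})$. So $\|M(0,0,z)\|\le C|\rho|^{-C}$, and $M$ has at most a pole at $z=i$. ∎
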